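\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Twofold Translative Convex Tiles in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a convex body in $\mathbb{R}^n$ admits a twofold translative tiling if and only if it admits an ordinary one. The statement is due to Sriamorn. The last step of his argument has a gap, which was later repaired for $n=3$. We replace his local analysis by a single count, and we supply the missing step in every dimension. In a suitable plane section, the theorem reduces to the fact that noncrossing chords cannot issue from all the vertices of a convex polygon.
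\end{abstract}

\section{Introduction}
Let $K\subset\mathbb{R}^n$ be a convex body and $X$ a discrete multiset of vectors. The translates $K+x$, $x\in X$, form a \emph{$k$-fold translative tiling} if every point off their boundaries is covered exactly $k$ times. In that case $K$ is a \emph{$k$-fold translative tile}, and it is a \emph{$k$-fold lattice tile} if $X$ can be taken to be a lattice. The prefix is dropped when $k=1$.

A \emph{ridge} of an $n$-polytope is a face of dimension $n-2$. If the polytope and its facets are centrally symmetric, the facets parallel to a given ridge form a cycle, called a \emph{belt}. Ordinary tiles were characterized by Venkov \cite{venkov} and McMullen \cite{mcmullen}.

\begin{thm}\label{vm}
The convex translative tiles are exactly the centrally symmetric polytopes whose facets are centrally symmetric and whose belts all have four or six facets. All of them are lattice tiles.
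\end{thm}

Gravin, Robins and Shiryaev \cite{grs} showed that the symmetry conditions persist at every multiplicity.

\begin{thm}\label{grs}
Every convex $k$-fold translative tile is a centrally symmetric polytope, and its facets are centrally symmetric.
\end{thm}

The belt condition does not persist: some octagons and decagons are fivefold tiles \cite{yz}. We prove that it does for $k=2$, as stated by Sriamorn \cite{sriamorn}.

\begin{thm}\label{main}
In every dimension, the convex twofold translative tiles are exactly the convex translative tiles.
\end{thm}

The last step in \cite{sriamorn} asserts, without proof, that a certain ridge meets the interior of a certain tile. Their projections to a plane do meet, but this does not show that the sets themselves do. Han, Yang, Sriamorn and Zong \cite[Remark 1]{hysz} record that the last part of that proof has a gap. They prove the case $n=3$, using the fact that three-dimensional multiple tiles are zonotopes. Multiplicities up to four are treated in \cite{yz} for $n=2$ and in \cite{hsyz} for $n=3$. We know of no earlier complete proof of Theorem \ref{main} for $n\ge4$.

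The simplification offered here is Lemma \ref{count}. It replaces the preparatory lemmas and the angle estimates of \cite{sriamorn} by one equation in integers, a form of the count of ``adjacent wheels'' by Yang and Zong \cite{yz}. For zonotopes, and so for $n\le3$, a few more lines finish the proof (Remark \ref{zon}). The other lemmas supply the missing step for general polytopes. Because of them, the full proof is not shorter than the incomplete argument of \cite{sriamorn}.

Looking around a generic point of a ridge is McMullen's method, and the study of tilings around faces of codimension three goes back to Delaunay. Besides Theorems \ref{vm} and \ref{grs}, we quote only the Sylvester--Gallai theorem and the signature of the Hessian of volume. We use the latter as the Hodge index theorem is commonly used for disjoint divisors.

Passing to a superlattice of index two gives the following consequence, also stated in \cite{sriamorn}.

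\begin{cor}
Every convex twofold translative tile is a twofold lattice tile.
\end{cor}

\section{Some Notations}
Let $n\ge2$, and let $P=-P$ be an $n$-polytope with centrally symmetric facets. We write $\lin Y$ for the linear space parallel to the affine hull of $Y$, and $t(F)$ for twice the center of a facet $F$.

A \emph{chart} of a ridge $G$ is a linear map $A:\mathbb{R}^n\to\mathbb{R}^2$ with kernel $\lin G$, together with a counterclockwise numbering, modulo $2m$, of the $2m$ vertices of $A(P)$. The $k$th vertex comes from a ridge $G_k$, and the edge after it comes from a facet $F_k\supset G_k\cup G_{k+1}$. Any ridge and any facet containing it are $G_1$ and $F_1$ in some chart. We call $G$ \emph{big} if $m=m(G)\ge4$, and \emph{small} otherwise.

Let $z_k$ be the centroid of $G_k$, and put
\[
t_k=t(F_k)=z_k+z_{k+1},\qquad e_k=z_{k+1}-z_k,\qquad Ae_k=\ell_ku_k,
\]
where $\ell_k>0$ and $|u_k|=1$. Let $\nu_k(x)$ be the scalar product of $Ax$ with the outer unit normal of the $k$th edge. Since $G_{k+1}=t_k-G_k$, the ridge $G_{k+2}$ is a translate of $G_k$. If $m=3$, then $t_2=t_1+t_3$. Taking convex combinations of the $G_k$, we see that
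\begin{equation}\label{fibre}
\dim\bigl(P\cap(x+\lin G)\bigr)=n-2\qquad\text{for all }x\in P.
\end{equation}

Suppose that $m\in\{4,5\}$. Let $W$ consist of all indices if $m=4$, and of the odd indices if $m=5$. The ridges $G_k$, $k\in W$, are translates of $G_1$; for $m=4$ this uses $G_5=-G_1$. Let $V$ be spanned by the differences $e_k-e_l$ with $k,l\in W$, and let $V_i$ be spanned by those with $k,l\not\equiv i\pmod m$. The identities
\[
e_{k+m}=-e_k,\qquad t_{k+1}-t_k=e_k+e_{k+1},\qquad t_i=-(e_{i+1}+\dots+e_{i+m-1})
\]
show that $V$ is spanned by the $t_k$, and that
\begin{equation}\label{Vi}
V_i\text{ is spanned by $t_i$ and the vectors }e_k+e_{k+1},\quad i<k<i+m-1 .
\end{equation}
In particular $A(V_i)=\mathbb{R}^2$.

Finally, let $n\ge3$ and let $H$ be a facet of $G_1$. For $k\in W$, let $H_k$ be the corresponding facet of $G_k$, and let $R_k$ be the other ridge of $P$ in $F_k$ that contains $H_k$. Each ridge with a facet parallel to $H$ determines a direction in $\mathbb{R}^n/\lin H\cong\mathbb{R}^3$. These directions form a finite subset $S(H)$ of the projective plane. Its points inherit the number $m$ and the names big and small, and we use the same letter for a point and for a vector representing it. For $s\in S(H)$,
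\begin{equation}\label{lines}
m(s)\text{ is the number of lines joining $s$ to the other points of }S(H).
\end{equation}
Indeed, every facet in the belt of $s$ contains a second direction of $S(H)$. Conversely, a supporting hyperplane parallel to two of these directions contains a ridge from each of the two belts, so it meets $P$ in a facet.

\section{Some Lemmas}
From now on $P+X$ is a twofold tiling with $0\in X$, and its members are called \emph{tiles}. A relative interior point of a face $Y$ of a tile is \emph{generic} if all facets of tiles through it are parallel to $Y$. Almost all points of $Y$ are generic.

Let $q$ be a generic point of a ridge with chart $A$, and let $T$ be a tile containing $q$. Near $q$, the tile $T$ coincides with $q+A^{-1}(\Sigma)$, where $\Sigma$ is the tangent cone of $A(T)$ at $Aq$. We call $\Sigma$ the \emph{sector} of $T$. Write $[j,k]$ for the sector running counterclockwise from $u_j$ to $u_k$. Then $\Sigma$ is a \emph{corner} $[j,j+m-1]$, a half-plane $[j,j+m]$, or the whole plane.

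\begin{lem}\label{count}
At a generic point of a big ridge we have $m\in\{4,5\}$, and up to a shift of indices the sectors are
\begin{align*}
&[0,3],\ [3,6],\ [6,9],\ [1,4],\ [4,8] &&\text{if }m=4,\\
&[0,4],\ [4,8],\ [8,12],\ [2,6],\ [6,10] &&\text{if }m=5.
\end{align*}
In particular, no big ridge of a tile meets the interior of a tile.
\end{lem}
\begin{proof}
Suppose there are $a\ge1$ corners, $b$ half-planes and $c$ planes. Each of the $2m$ sectors $[j,j+1]$ is covered twice, so
\[
a(m-1)+bm+2cm=4m .
\]
Thus $m$ divides $a$, and $(m,a,b,c)$ is $(4,4,1,0)$ or $(5,5,0,0)$. As many sectors begin at each ray as end there, so the sectors split into closed chains. The number of corners in a chain is again divisible by $m$, and one half-plane alone does not close up. Hence there is a single chain, the one listed. The last assertion follows because generic points are dense.
\end{proof}

\begin{rem}\label{zon}
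If $P$ is a zonotope, this already excludes big ridges, by the observation in \cite[Lemma 6]{hysz}. At a generic $q\in G_1$, the corner $[1,m]$ of $P$ has in its interior a ray $u_k$ that bounds another corner. So $q+e_k$ lies on a big ridge of another tile. The zonotope $P$ contains $G_1+[0,e_1]+\dots+[0,e_m]$, and $A(q+e_k)$ is interior to $A(P)$. Hence $q+e_k$ is interior to $P$, a contradiction.
\end{rem}

In the rest of this section $n\ge3$. A line is \emph{ordinary} for a set if it contains exactly two of its points. The Sylvester--Gallai theorem \cite{bm} says that every finite noncollinear subset of the real projective plane has an ordinary line.

\begin{lem}\label{line}
Let $H$ be a facet of a big ridge. The small points of $S(H)$ span a line. There are at most two big points, and they are off this line. If $N_H\supset\lin H$ is the corresponding linear hyperplane, then two big ridges of a facet that meet along $H$ lie on opposite sides of $H+N_H$.
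\end{lem}
\begin{proof}
Let $g$ be any big point of $S=S(H)$. Since $S$ depends only on $\lin H$, we may assume that $H$ is a facet of $G_1$ in a chart $A$ of $g$. Orient $g$ out of $G_1$ at $H$. Fix $k\in W$, and let $a\in S$ point from $H_k$ into $R_k$. We say that a vector lies \emph{over} $u_j$ if its image under $A$ is a positive multiple of $u_j$. Thus $a$ lies over $u_k$.

Take a generic $r\in H_k$, and a generic $q\in G_k$ so close to $r$ that the five tiles through $q$ contain $r$. Regard their tangent cones at $r$ as cones in $\mathbb{R}^3$. Each cone contains $-g$, and by \eqref{fibre} it contains $s$ or $-s$ for every $s\in S$. So it contains $s$ whenever $-As$ is outside its sector.

Let $C$ be the cone whose sector has $u_k$ in its interior. If $b_\pm\in S$ lie over $u_{k\pm1}$, then $a,b_\pm\in C$ by the list in Lemma \ref{count}. Write $a=\alpha b_-+\beta b_++\gamma g$, where $\alpha,\beta>0$. If $\gamma<0$, then $a$ is interior to $C$, so $R_k$ meets the interior of a tile. Therefore
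\begin{equation}\label{above}
\gamma\ge0\quad\text{if $a$ is big.}
\end{equation}
We show that all but at most two points of $S$ are collinear.

\emph{Case 1: an ordinary line joins big points $g$ and $a$, with $m(g)=4$.} Choose $k$ with $a$ over $u_k$. The direction of $R_k$ is $a$ and that of $R_{k+4}$ is $-a$, so \eqref{above} gives $\gamma=0$ for every choice of $b_\pm$. Hence the two lines through $g$ next to $ga$ are ordinary, and $b_-,a,b_+$ lie on a line $\lambda$. As $a$ is big, \eqref{lines} shows that the fourth line through $g$ has two points of $S\setminus\{g\}$ off $\lambda$. Then $b_+$ is big too. The same argument for $gb_+$ shows that the fourth line is ordinary. So this case does not occur.

\emph{Case 2: an ordinary line joins $g$ and $a$, with $m(g)=m(a)=5$.} Choose $k\in W$ so that $R_k$ has direction $a$. By Lemma \ref{count}, applied to $G_k$ and to $R_k$, both $-g$ and $a$ span edges of $C$. So $C$ is pointed, and all its edges belong to $S$. Let $c_\pm$ span the edges next to $-g$. They lie over $u_{k\pm2}$, and since $a$ spans an edge,
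\[
a=\alpha c_-+\beta c_++\gamma g\qquad\text{with }\alpha,\beta,\gamma>0 .
\]
The cone with sector $[k,k+4]$ contains the independent vectors $a$, $-c_-$ and $-g$, so it has $c_+$ in its interior. Hence $c_+$ is small, and likewise $c_-$. A cross-section of $C$ is a convex polygon containing $S$. By \eqref{lines} for $c_\pm$, it is the quadrilateral $g\,c_-\,a\,c_+$, and $S\setminus\{g,a\}$ lies on the diagonal $c_-c_+$.

\emph{Case 3: no ordinary line joins two big points.} Take an ordinary line $st$ with $s$ small. The points of $S\setminus\{s,t\}$ lie on two lines through $s$, where they form sets $Y_1,Y_2$ with $|Y_1|\ge|Y_2|$. Suppose that $|Y_2|\ge2$. Call $x\in Y_1$ and $y\in Y_2$ \emph{matched} if they are collinear with $t$; otherwise the line $xy$ is ordinary. We have $m(x)=|Y_2|+1$ if $x$ has a match and $m(x)=|Y_2|+2$ if not, and similarly for $y$. If $|Y_2|\ge3$, all these points are big, which is impossible. So $|Y_2|=2$. If some $x$ had no match, it would be big and both points of $Y_2$ would be small. This would force $|Y_1|=2$ with all points matched. So every $x$ has a match, $|Y_1|=2$, and all six points of $S$ are small, a contradiction. Hence $|Y_2|\le1$.

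We have found a line missing at most two points of $S$. By \eqref{lines}, the points on it are small. The points off it have the same value of $m$, so they are big. For the last assertion, take the two ridges as $G_k$ and $R_k$. Then $b_\pm\in N_H$ and $a\notin N_H$, so $\gamma>0$ in \eqref{above}.
\end{proof}

Let $A$ be a chart of a big ridge, let $H$ be a facet of $G_1$, and let $g$ point out of $G_1$ at $H$. Suppose that $S(H)$ has a second big point $g'$. Exactly one pair $\pm F_i$ is parallel to $g'$, and we say that $H$ has \emph{type} $i$ (modulo $m$). The linear map $A'$ that kills $g'$ and agrees with $A$ on $N_H$ is the \emph{flip} of $A$ at $H$. The lines of \eqref{lines} through $g$ and through $g'$ meet the line of small points in the same places. So we can number the chart $A'$ so that $u_k'=u_k$ for all $k$. Primes will refer to this chart.

\begin{lem}\label{flip}
If $H$ has no type, then $V\subset N_H$. If $H$ has type $i$, then:
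\begin{enumerate}
\item[(i)] $\nu_i'=\nu_i$, and $\ell_k'=\ell_k$ for $k\not\equiv i\pmod m$.
\item[(ii)] $e_k'-e_l'=e_k-e_l$ for $k,l\in W$ with $k,l\not\equiv i$. Moreover $V_i\subset N_H$ and $V\not\subset N_H$.
\item[(iii)] Suppose that $i\in W$ and $R_i$ is big. Then $R_i=G_i'$. Put $H_i'=H_i$. For $k\in W$ with $k\not\equiv i$, a translation takes $R_k$ to $R_k'$ and $H_k$ to $H_k'$.
\end{enumerate}
\end{lem}
\begin{proof}
Measure height by a functional $h$ with kernel $N_H$ and $h(g)>0$. The highest face of $P$ is a facet $Z$, as in the proof of \eqref{lines}. If $H$ has no type, then $\pm F_k,\pm Z$ form a belt for each $k$. So $h(t_k)=0$, and $V\subset N_H$.

Let $H$ have type $i$. Scale $h$ and choose $i$ modulo $2m$ so that
\[
A'=A-h(\cdot)\,u_i .
\]
Then $\nu_i'=\nu_i$, so $F_i'=F_i$ and $t_i'=t_i$. For $i<k<i+m$, the difference $\nu_k-\nu_k'$ is a positive multiple of $h$. Thus $Z,F_k,F_k'$ are consecutive in a belt of six facets, and $t_k=t_k'+t(Z)$. Since $F_k$ reaches the top of $P$ but not the bottom, $h(t_k)>0$. So $V\not\subset N_H$.

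For $i<k<i+m-1$ we obtain $e_k+e_{k+1}=e_k'+e_{k+1}'$. Applying $A-A'$ gives
\begin{equation}\label{len}
(\ell_k-\ell_k')u_k+(\ell_{k+1}-\ell_{k+1}')u_{k+1}=h(e_k+e_{k+1})\,u_i .
\end{equation}
Take $k\in W\cap\{i+1,i+2\}$. The ridges of $F_k$ and $F_{k+1}$ that adjoin $G_k$ and $G_{k+2}$ along $H_k$ and $H_{k+2}$ are horizontal. They are the tops of these facets, so they lie in $Z$. As $H_{k+2}=H_k+e_k+e_{k+1}$, the right side of \eqref{len} vanishes for this $k$, and $\ell_k=\ell_k'$. No two of the three unit vectors in any equation \eqref{len} are parallel, so this equality spreads to all $i<k<i+m$. This proves (i). The vectors in \eqref{Vi} are the same for both charts, and by (i) the maps $A$ and $A'$ agree on them. This proves (ii).

In (iii), a vector $a$ pointing from $H_i$ into $R_i$ has $A'a=0$, and $h(a)>0$ by Lemma \ref{line}. So the index $i$ is the one chosen above. Since $A'(-g)=h(g)u_i$, the facet $F_i$ leaves $R_i$ in the direction $u_i$ of the chart $A'$. Thus $R_i=G_i'$. Now $R_k$ is the top of $F_k$ and $R_k'$ is the bottom of $F_k'$. In their belt of six facets these ridges coincide or are two steps apart, so they are translates. Finally, $H_k$ and $H_k'$ are their first faces in the direction $u_k$.
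\end{proof}

A flip as in (iii) is called an \emph{$i$-flip}. It is reversed by another $i$-flip. Let $[A]_i$ be the class of charts obtained from $A$ by successive $i$-flips. These charts share $F_i$, $\nu_i$ and $V_i$, and they agree on $V_i$. As $A(V_i)=\mathbb{R}^2$, distinct charts of a class have distinct kernels. Hence the ridges $G_i(B)$ and $G_{i+1}(B)$, for $B\in[A]_i$, are all distinct. A big ridge of $F_i$ adjacent to $G_i(B)$ has the form $G_i(B')$. Therefore
\begin{equation}\label{apart}
\text{no $G_i(B)$ equals or is adjacent in $F_i$ to a $G_{i+1}(B')$,\quad for }B,B'\in[A]_i .
\end{equation}

The next theorem is a form of Minkowski's quadratic inequality with Bol's condition for equality; see \cite[Theorems 2.4 and A.10]{izm}.

\begin{thm}\label{hess}
Let $F$ be a polytope of dimension $d\ge2$. For a real function $f$ on its facets, put
\[
\Phi(f)=\sum_{G}f(G)\sum_{R\text{ adjacent to }G}\vol_{d-2}(G\cap R)\,
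\frac{f(R)-f(G)\cos\theta_{GR}}{\sin\theta_{GR}},
\]
where $\theta_{GR}$ is the angle between the outer unit normals $n_G$ and $n_R$. This quadratic form, the Hessian of the volume in the support numbers, has exactly one positive eigenvalue. Its kernel consists of the functions $G\mapsto\langle y,n_G\rangle$.
\end{thm}

If $F$ is centrally symmetric, its support numbers about the center form an even function, on which $\Phi$ equals $d(d-1)\vol F>0$. Odd functions are $\Phi$-orthogonal to even ones. So $\Phi\le0$ on odd functions, with equality only on the kernel.

\begin{lem}\label{cyl}
Let $A$ be a chart of a big ridge and let $k\in W$. There is a vector $y_k=y_k(A)$ such that $By_k=u_k$ for all $B\in[A]_k$, and every ridge of $P$ in $F_k$ other than the $G_k(B)$ and $G_{k+1}(B)$ is parallel to $y_k$.
\end{lem}
\begin{proof}
For a chart $B$ of a big ridge, let $B^{-1}$ be the inverse of its restriction to $(\ker B)^\perp$, and let $J(B)$ be the absolute determinant of that restriction. For a facet $H$ of $G_1(B)$, let $w_H$ be its outer unit normal in $G_1(B)$, and let $h_H$ be the functional with kernel $N_H$ and $h_H(w_H)=1$. Define a linear functional on $\mathbb{R}^2$ by
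\[
\lambda_B(u)=\frac1{J(B)}\sum_H\vol_{n-3}(H)\,h_H(B^{-1}u).
\]

On the facets of $F_k$, let $f(G_k(B))=|B^{-1}u_k|=\|\nu_k\|/J(B)$ for $B\in[A]_k$, and let $f=0$ elsewhere. Let $G=G_k(B)$ meet a neighbor $R$ along $H_k$, and put
\[
x=B^{-1}u_k-h_H(B^{-1}u_k)\,w_H\ \in\ N_H\cap\lin F_k .
\]
Then $\langle x,n_G\rangle=-f(G)$. Also $\langle x,n_R\rangle=-f(R)$: if $R$ is small it is parallel to $x$, and if $R$ is big then $R=G_k(B')$ with $B'x=Bx=u_k$. Since $w_H=(n_R-n_G\cos\theta_{GR})/\sin\theta_{GR}$, the fraction in Theorem \ref{hess} equals $-\langle x,w_H\rangle=h_H(B^{-1}u_k)$. Let $f^*$ be the reflection of $f$ in the center of $F_k$. By \eqref{apart},
\begin{equation}\label{ineq}
\|\nu_k\|\sum_{B\in[A]_k}\lambda_B(u_k)=\Phi(f)=\tfrac12\Phi(f-f^*)\le0 .
\end{equation}

Let $\mathcal A$ be the set of charts of big ridges with
\[
u_1=(1,0),\qquad u_2=(1,1)/\sqrt2,\qquad u_3=(0,1),\qquad \ell_4=1 .
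\]
Such a chart is determined by $G_1$ and $F_1$, so $\mathcal A$ is finite. The indices $1$, $3$ and $m+2$ lie in $W$ and differ from $4$ modulo $m$. By Lemma \ref{flip}(i), for each of these three indices $\mathcal A$ is a disjoint union of classes. So by \eqref{ineq}, the functional $\sum_{B\in\mathcal A}\lambda_B$ is nonpositive on $u_1$, $u_3$ and $u_{m+2}=-u_2$. These vectors span the plane positively. Hence the functional is zero, and equality holds in every inequality that was summed.

After renumbering and a linear change of coordinates in the plane, we may assume that $k=1$ and $A\in\mathcal A$. Equality in \eqref{ineq} gives $y_k\in\lin F_k$ with $(f-f^*)(R)=-\langle y_k,n_R\rangle$ for every facet $R$ of $F_k$. This is the assertion.
\end{proof}

For a chart $A$ of a big ridge, put
\[
E(A)=\bigcap_H N_H ,
\]
where $H$ runs over the facets of $G_1$. This space depends only on the belt, and it meets $\lin G_1$ in $\bigcap_H\lin H=\{0\}$. Each $y_k$ lies in every $N_H$. Indeed, if $R_k$ is small, it is parallel to $y_k$, and if $R_k$ is big, then $Ay_k=A'y_k$. Hence $E(A)$ is a \emph{plane}, it contains all the $y_k$, and $A$ maps it onto $\mathbb{R}^2$.

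\begin{lem}\label{plane}
If $A'$ is an $i$-flip of $A$, then $E(A')=E(A)$.
\end{lem}
\begin{proof}
Let $H=G_i\cap G_i'$. The planes $E=E(A)$ and $E'=E(A')$ are complements of $\lin H$ in $N_H$, which settles the case $n=3$. For $n\ge4$ it suffices to prove that $E+\lin L=E'+\lin L$ for every facet $L$ of $H$, because $\bigcap_L\lin L=\{0\}$.

Let $M$ and $M'$ be the other facets of $G_i$ and $G_i'$ through $L$. By dimension,
\[
E+\lin L=N_H\cap N_M,\qquad E'+\lin L=N_H\cap N_{M'} .
\]
Both spaces contain $\lin L+\mathbb{R}y_i\subset\lin F_i$ as a hyperplane. So we need one common vector that is not parallel to $F_i$.

Suppose that there are $k,l\in W$, neither of which is the type of $M$ or of $M'$, with $u_k$ and $u_l$ strictly on opposite sides of $\mathbb{R}u_i$. Then $e_k-e_l$ is such a vector, by Lemma \ref{flip}. These indices exist unless $m=5$ and the two types are $\{i+2,i+4\}$ or $\{i-2,i-4\}$. The two exceptions are treated alike, so assume the first and put $l=i-4$.

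Let $j$ be the type of $M$ and $j'$ that of $M'$. By Lemma \ref{flip}, three vectors of $V_l$ satisfy
\[
e_j-e_{j'}\notin N_M,\qquad e_i-e_{j'}\in N_M\setminus N_H,\qquad
e_{i-2}-e_{j'}\in(N_M\cap N_H)\setminus\lin F_l .
\]
The hyperplanes $N_M$, $N_H$ and $\lin F_l$ all contain $\lin L+\mathbb{R}y_l$, which has dimension $n-3$. Hence $\lin L+\mathbb{R}y_l+V_l=\mathbb{R}^n$. So $A$ is the only chart in $[A]_l$ that vanishes on $\lin L$. As $G_l\cap G_{l+1}=\emptyset$, the translate $L_l\subset G_l$ of $L$ lies in no ridge $G_{l+1}(B)$ with $B\in[A]_l$.

By Lemma \ref{cyl}, we can therefore move a little from a relative interior point of $L_l$ in the direction $y_l$ without leaving $F_l$. We stay in the two ridges of $F_l$ that adjoin $G_l$ along the translates of $H$ and $M$, because they are small and hence parallel to $y_l$. So the facet of $R_l$ through $L_l$ other than $H_l$ is parallel to $\lin L+\mathbb{R}y_l(A)$. The same holds for $A'$. Lemma \ref{flip}(iii) now gives
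\[
\lin L+\mathbb{R}y_l(A)=\lin L+\mathbb{R}y_l(A'),
\]
and $y_l(A)$ is the required vector.
\end{proof}

\section{Proof of Main Theorem}

\begin{lem}\label{belt}
If $P+X$ is a twofold tiling, then every belt of $P$ has four or six facets.
\end{lem}
\begin{proof}
Suppose that $G$ is a big ridge of $P$, and let $E=E(A)$ for a chart $A$ of $G$. For $n=2$ take $E=\mathbb{R}^2$. Call a ridge of a tile \emph{good} if it is big and its plane is also $E$. A facet with a good ridge has exactly one direction in common with $E$. By Lemmas \ref{cyl} and \ref{plane}, each of its ridges is either good or parallel to that direction. (For $n=2$ all ridges are good.)

For almost every $q\in G$, the plane $\Pi=q+E$ meets ridges of tiles only transversally and only in generic points. Fix such a $q$. If a facet with a good ridge meets $\Pi$, it does so in a segment with both ends on good ridges. Walking around the polygon $D=P\cap\Pi$ from its vertex $q$, we find that all vertices of $D$ lie on good ridges.

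In the lists of Lemma \ref{count}, each corner has a boundary ray of another sector in its interior. So at each vertex of $D$, a side of the section of another tile enters the interior of $D$. This side ends on good ridges, which avoid the interior of $P$. Hence it contains a chord of $D$ issuing from that vertex. No two of these chords cross inside $D$, since near a crossing two other tiles and $P$ would have a common interior point.

Each chord divides the boundary of $D$ into two open arcs, and each arc contains a vertex. Among all these arcs choose one with the fewest vertices, and let $v$ be a vertex in it. The chord from $v$ must end in the closure of this arc. It therefore cuts off an arc with fewer vertices, a contradiction.
\end{proof}

The case $n=1$ of Theorem \ref{main} is trivial. For $n\ge2$, a convex twofold translative tile satisfies the conditions of Theorem \ref{vm}, by Theorem \ref{grs} and Lemma \ref{belt}. Conversely, taking each member of an ordinary tiling twice gives a twofold tiling. This proves Theorem \ref{main}.

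\end{document}
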